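# The range of the obstruction map for extensions of infinite-dimensional Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neeb's obstruction theorem assigns to a strongly smooth outer action of a locally convex Lie group $G$ on a Lie group $N$ a class in $H^3_{ss}(G,Z(N))$, which vanishes precisely when the action comes from an extension. We determine which classes arise. There is an explicit necessary condition on the cocycle, strong smoothness, which can fail even for the circle group. It is sufficient for arbitrary $G$ with Banach or trivial coefficients, for Banach–Lie groups, and for diffeomorphism groups with coefficients in tensor fields or in forms modulo exact forms. We show by a Fréchet example that it is not sufficient in general.

*Keywords:* Lie group extension, smooth outer action, crossed module, locally smooth cohomology, path group

## Introduction

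Let $G$ and $N$ be Lie groups modeled on locally convex spaces. By [Ne07, Theorem II.17], a strongly smooth outer action $S$ of $G$ on $N$ comes from a Lie group extension if and only if a class $\chi_{ss}(S)\in H^3_{ss}(G,Z(N))$ vanishes. For connected $G$ there is a similar criterion in $H^3_s(G,Z(N))$. The corresponding theorem for abstract groups has one more part: every class of degree three is an obstruction class. Whether this holds for Lie groups is left open in [Ne07], where the question is phrased in terms of smooth crossed modules. We answer it here.

Write ${}^gx=gxg^{-1}$. We call a locally smooth $3$-cocycle $\kappa$ *strongly smooth* if, for all $g,h\in G$, the functions
$$\begin{aligned}\kappa_g(x,y)&=\kappa(g,x,y)-\kappa({}^gx,g,y)+\kappa({}^gx,{}^gy,g),\\ \kappa_{g,h}(x)&=\kappa(g,h,x)-\kappa(g,{}^hx,h)+\kappa({}^{gh}x,g,h)\end{aligned}\tag{$\dagger$}$$
are smooth near the identity. Let $Z$ be a smooth $G$-module whose identity component is $\mathfrak z/\Gamma$, with $\mathfrak z$ complete and $\Gamma$ discrete. Our results are as follows.

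1. The class of $\kappa$ in $H^3_{ss}(G,Z)$ is the obstruction of an outer action on a Lie group with split center $Z$ if and only if $\kappa$ is strongly smooth and its Lie algebra class vanishes on some Lie group extension of $G$. The same criterion describes the classes of smooth crossed modules (Theorem II.3).
2. Strong smoothness alone suffices for every $G$ if $\mathfrak z$ is a Banach space or a trivial module, and for every $Z$ if $G$ is a Banach–Lie group. It also suffices for $\mathrm{Diff}(M)$ with coefficients in tensor fields or in $\Omega^p(M)/d\Omega^{p-1}(M)$, the case singled out in [Ne07] (Theorem III.4).
3. For connected $G$, a class in $H^3_s(G,Z)$ has a strongly smooth representative if and only if a monodromy homomorphism on $\pi_1(G)$ vanishes (Theorem IV.1). So in the cases above every class is realized if $G$ is simply connected. For $G=\mathbb R/\mathbb Z$ and $Z=\mathbb R$ some classes are not.
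4. The hypotheses in 2 cannot be omitted. There are Fréchet spaces $G$ and $Z$ with a strongly smooth cocycle that belongs to no smooth crossed module (Theorem V.3).

Section I reduces realization to making a cocycle trivial on an extension of $G$. It also shows that the strong smoothness assumption in [Ne07, Theorem III.8] holds for every smooth crossed module. Section II passes to the Lie algebra of the path group. The main point of Section III is a primitive on the path group whose coefficients are matrix coefficients of a smooth representation. This avoids the modules $\mathfrak g'$ and $C^\infty(G,\mathfrak z)$, which need not be smooth. Sections IV and V contain the monodromy and the counterexamples.

The realization theorem is due to Eilenberg and MacLane for abstract groups [EML47a] and to Hochschild for Lie algebras [Ho54]. We use the interpretation of $3$-cocycles by loops from [EML47b]. Wagemann [Wa06] realizes continuous Lie algebra classes under the assumption that they vanish in a larger split module. We follow this strategy, and much of our work consists in producing such modules. Topological crossed modules are constructed in [WW15], and [AW12, Remark 4] records the Lie group problem as open, in a version asking for an abelian top group. Path groups realize the string class in [BCSS07] and underlie the transgression in [MW16]. Lemma II.1 adapts arguments of van Est [Es53, Es62]. The use of paths to obtain representations goes back to van Est and Świerczkowski [ES73]. Section V exploits a rigidity of smooth functions on $\ell^1$ in the spirit of [BF66].

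We do not decide whether strong smoothness suffices for $\mathrm{Diff}(M)$ with completely arbitrary coefficients.

## I. Obstruction classes and smooth crossed modules

In this section $Z$ is any smooth $G$-module. We use the terminology of [Ne07] and the numbering of its arXiv version. For standard facts on mapping groups and manifolds of maps, see [GN26].

All cochains are normalized, and $C^p_s$ denotes those that are smooth near $\mathbf 1$. The set $C^2_{ss}$ consists of those $\omega\in C^2_s$ for which every map
$$\omega_g(x)=\omega(g,x)\,\omega({}^gx,g)^{-1}$$
is smooth near $\mathbf 1$. It contains the coboundaries of $C^1_s$. We put $H^3_s=Z^3_s/dC^2_s$ and $H^3_{ss}=Z^3_s/dC^2_{ss}$. Extensions of Lie groups have smooth local sections.

**Definition I.1.** (a) A *smooth outer action* is a normalized map $S\colon G\to\mathrm{Aut}(N)$, smooth on $U\times N$ for an identity neighborhood $U$, such that $S(g)S(h)S(gh)^{-1}$ is conjugation by $\omega(g,h)$ for some $\omega\in C^2_s(G,N)$. It is *strongly smooth* if $\omega$ can be taken in $C^2_{ss}$. The central cocycle $\kappa=d_S\omega$ is defined by
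$$S(g)(\omega(h,k))\,\omega(g,hk)=\kappa(g,h,k)\,\omega(g,h)\,\omega(gh,k).\tag{1.1}$$
Its class is the *obstruction class* of $S$.

(b) A *smooth crossed module* with kernel $Z$ and cokernel $G$ consists of Lie group extensions $Z\to H\to R$ and $R\to\hat G\to G$ and a smooth action $\hat S$ of $\hat G$ on $H$ by automorphisms. The composite $\alpha\colon H\to\hat G$ is required to be equivariant, and $\hat S\circ\alpha$ to be the conjugation action. Choose a section $\sigma\in C^1_s(G,\hat G)$ and a lift $\omega\in C^2_s(G,H)$ of $\sigma(g)\sigma(h)\sigma(gh)^{-1}$. For $S=\hat S\circ\sigma$, the cocycle $d_S\omega$ is $Z$-valued and represents the *characteristic class*.

We need three facts from [Ne07].

- **(N1)** For $\theta\in C^1_s(G,N)$, compose $S(g)$ with conjugation by $\theta(g)$, and replace $\omega(g,h)$ by $\theta(g)S(g)(\theta(h))\omega(g,h)\theta(gh)^{-1}$. This preserves $d_S\omega$ and the condition $\omega\in C^2_{ss}$ (Lemma I.10).
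- **(N2)** A cocycle $\beta\in C^2_{ss}(G,Z)$ defines a Lie group extension $Z\times_\beta G$, for which the product coordinates are smooth over an identity neighborhood (Proposition II.8).
- **(N3)** If $Z(N)$ is a split Lie subgroup, each strongly smooth outer action on $N$ comes from a smooth crossed module with $H=N$ and kernel $Z(N)$ (Lemma IV.1).

**Lemma I.2.** *For $\kappa=d_S\omega$ we have*
$$S(g)(\omega(x,y))\,\omega_g(xy)=\kappa_g(x,y)\,\omega_g(x)\,S({}^gx)(\omega_g(y))\,\omega({}^gx,{}^gy),\tag{1.2}$$
$$S(g)(\omega_h(x))\,\omega_g({}^hx)\,S({}^{gh}x)(\omega(g,h))=\kappa_{g,h}(x)\,\omega(g,h)\,\omega_{gh}(x).\tag{1.3}$$
*In particular, $\kappa$ is strongly smooth if $\omega\in C^2_{ss}$.*

**Proof.** For (1.2), rewrite the left side by applying (1.1) successively to $(g,x,y)$, $({}^gx,g,y)$ and $({}^gx,{}^gy,g)$. For (1.3), use $({}^{gh}x,g,h)$, $(g,{}^hx,h)$ and $(g,h,x)$. ∎

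The lemma applies in particular to coboundaries of $Z$-valued cochains. Hence strong smoothness of a cocycle depends only on its class in $H^3_{ss}(G,Z)$.

**Lemma I.3.** *For every smooth crossed module, and for every smooth outer action of a connected group, $\omega$ can be chosen in $C^2_{ss}$.*

**Proof.** Let $Z$ be $\ker\alpha$, respectively $Z(N)$. Call $g$ *good* if there is a normalized map $\theta_g$, smooth near $\mathbf 1$, with $\theta_g(x)\in Z\omega_g(x)$ for all $x$.

For a crossed module every $g$ is good, because $\alpha(\omega_g(x))={}^{\sigma(g)}\sigma(x)\,\sigma({}^gx)^{-1}$ is smooth near $\mathbf 1$ and can be lifted. For an outer action, elements near $\mathbf 1$ are good, and by (1.3) so are products of good elements. Thus all elements of a connected group are good.

Let $U$ be an open identity neighborhood with $\omega$ smooth on $U\times U$. For $g\notin U$ and $x\in U\cap g^{-1}Ug$, replace $\omega(g,x)$ by $\theta_g(x)\omega({}^gx,g)$. This changes $\omega$ by a $Z$-valued cochain vanishing on $U\times G$, and the new $\omega_g$ equals $\theta_g$ near $\mathbf 1$. For $g\in U$, the map $\omega_g$ is smooth near $\mathbf 1$ anyway. ∎

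Thus every smooth crossed module has a characteristic class in $H^3_{ss}(G,Z)$, and [Ne07, Theorem III.8] applies to all of them.

Let $I=[0,1]$, and let $P=\{\gamma\in C^\infty(I,G):\gamma(0)=\mathbf 1\}$ be the path group, with Lie algebra $\mathfrak p$ and $\mathrm{ev}(\gamma)=\gamma(1)$. Let $F$ be the discrete free group on the set $G\sqcup\{a,b\}$. It acts on $P$: the generator $g\in G$ by pointwise conjugation, $a$ by the reparametrization $t\mapsto(t+t^2)/2$, and $b$ trivially. Put $G^\sharp=P\rtimes F$.

**Lemma I.4.** *The homomorphism $G^\sharp\to G$ given by $\gamma\mapsto\gamma(1)$, $g\mapsto g$ and $a,b\mapsto\mathbf 1$ is a Lie group extension. Its kernel has trivial centralizer.*

**Proof.** Line segments in a chart give a smooth local section. An element commuting with $a$ and $b$ has trivial $F$-component. It is then a path invariant under the reparametrization, hence constant. ∎

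We say that $\kappa\in Z^3_s(G,Z)$ *dies* on an extension $q\colon\hat G\to G$ if $q^*\kappa\in dC^2_{ss}(\hat G,Z)$.

**Proposition I.5.** *For $\kappa\in Z^3_s(G,Z)$ and its class $[\kappa]\in H^3_{ss}(G,Z)$, the following are equivalent.*

1. *$[\kappa]$ is the obstruction class of a strongly smooth outer action on a Lie group whose center is a split Lie subgroup, isomorphic to $Z$ as a smooth $G$-module.*
2. *$[\kappa]$ is the characteristic class of a smooth crossed module with kernel $Z$ and cokernel $G$.*
3. *$\kappa$ dies on some Lie group extension of $G$.*

*If these hold, we call $\kappa$ realizable, and $\kappa$ is then strongly smooth.*

**Proof.** The implication (1) ⇒ (2) is (N3), and the last assertion follows from Lemma I.2.

(2) ⇒ (3): Choose $\theta\in C^1_s(\hat G,H)$ with $\alpha(\theta(g))=g\,\sigma(q(g))^{-1}$, and apply (N1) to $(q^*S,q^*\omega)$. The result is a pair $(\hat S,\beta)$ with $\alpha\circ\beta=\mathbf 1$. So $\beta\in C^2_{ss}(\hat G,Z)$ and $d\beta=q^*d_S\omega$.

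(3) ⇒ (2): Let $q^*\kappa=d\beta$ and $R=\ker q$. On $Z\times\hat G$ consider the product
$$(z,g)(z',g')=(z+g.z'+\beta(g,g'),\,gg').$$
Left and right division are unique, and the two bracketings of a triple product differ by $q^*\kappa$. In particular, a triple product is associative if one factor lies in $H=Z\times R$. By (N2), $H$ is a central Lie group extension of $R$ by $Z$.

Define ${}^uv$ by $uv={}^uv\,u$. Explicitly,
$${}^{(z,g)}(z',x)=\big(z-{}^gx.z+g.z'+\beta_g(x),\ {}^gx\big).\tag{1.4}$$
For $x\in R$ this is independent of $z$. By (1.2) and (1.3) for $\beta$, it defines an action of $\hat G$ on $H$ by automorphisms, with the two required compatibilities.

This action is smooth near $(\mathbf 1,\mathbf 1)$. Each $g$ acts smoothly because $\beta_g$ is smooth near $\mathbf 1$. Smoothness of the action will therefore follow once the orbit map of each $h=(0,r)$ is smooth near $\mathbf 1$. For $u=(0,g)$ write ${}^hu=k(g)u$. Then
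$$k(g)=\big(\beta_r(g)-\beta({}^rg\,g^{-1},g),\ {}^rg\,g^{-1}\big)\in H$$
is smooth near $\mathbf 1$. From $hu=k(g)uh=k(g)\,{}^uh\,u$ we get ${}^uh=k(g)^{-1}h$, as required.

To compute the class, put $u_g=(0,\sigma(g))$ and define $\omega$ by $u_gu_h=\omega(g,h)u_{gh}$. Comparing the two bracketings of $u_gu_hu_k$ gives $d_S\omega=\kappa$. Moreover, $\omega_g(x)\,u_{{}^gx}={}^{u_g}u_x$, which is smooth near $x=\mathbf 1$ by (1.4). Hence $\omega\in C^2_{ss}$.

(3) ⇒ (1): Replace $\hat G$ by $\hat G^\sharp$ in this construction. By Lemma I.4, $R$ then has trivial center, so $Z(H)=Z$. Take $N=H$. ∎

## II. Reduction to the Lie algebra

From now on the identity component of $Z$ is $\mathfrak z/\Gamma$, where $\mathfrak z$ is a complete locally convex space and $\Gamma$ is a discrete subgroup. We write $H^\bullet_c$ for continuous Lie algebra cohomology.

**Lemma II.1.** *(a) For $n\ge2$, the complex of germs at $\mathbf 1$ of $C^\bullet_s(G,Z)$ has $n$-th cohomology $H^n_c(\mathfrak g,\mathfrak z)$, naturally in $G$ and $Z$. This defines a natural map $D\colon H^n_s(G,Z)\to H^n_c(\mathfrak g,\mathfrak z)$.*

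*(b) Suppose that $G$ has a jointly continuous family of endomorphisms $\rho_s$, $s\in I$, with $\rho_s\rho_t=\rho_{st}$, $\rho_1=\mathrm{id}$ and $\rho_0$ trivial. Then $D$ is bijective for $n\geq 2$. This applies to path groups and to locally convex spaces.*

**Proof.** (a) In positive degree, germs of normalized cochains lift uniquely to $\mathfrak z$, so assume $Z=\mathfrak z$. Let $K^{p,q}$ consist of the germs along the diagonal of $G^{p+1}\times G$ of equivariant smooth families $f(g_0,\dots,g_p)_x$ of $\mathfrak z$-valued $q$-forms in $x$. The homogeneous group differential and the exterior differential make this a double complex.

The operator $(hf)(g_1,\dots,g_p)_x=f(x,g_1,\dots,g_p)_x$ shows that the cohomology of the first differential is concentrated in $p=0$. There it consists of the equivariant forms, that is, of $C^q_c(\mathfrak g,\mathfrak z)$. By the Poincaré lemma with parameters, applied after normalizing $g_0=\mathbf 1$, the cohomology of the second differential is concentrated in $q=0$. There it consists of the germs of group cochains. Passing to normalized cochains does not change cohomology, so (a) follows.

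(b) The symmetric open identity neighborhoods $U$ that are invariant under all $\rho_s$ form a basis. Let $B_\bullet(U)$ be the subcomplex of the normalized homogeneous bar resolution spanned by the tuples $(g_0,\dots,g_n)$ with all $g_i^{-1}g_j\in U$.

If $c$ is a reduced cycle in $B_\bullet(U)$, compactness of $I$ shows that the prism between $\rho_sc$ and $\rho_tc$ lies in $B_\bullet(U)$ whenever $|s-t|$ is small enough. So $c$ is homologous to $\rho_0c=0$, and $B_\bullet(U)$ is a free $\mathbb ZG$-resolution of $\mathbb Z$.

Restriction of abstract cochains to $B_\bullet(U)$ is therefore a surjective quasi-isomorphism, and its kernel is acyclic. The union of these kernels is acyclic too, and it is the kernel of the map from $C^\bullet_s(G,Z)$ onto germs. For path groups take $(\rho_s\gamma)(t)=\gamma(st)$. ∎

We also use the Eilenberg–Zilber theorem [ML63, VIII.8]. Apply it to the homogeneous bar resolutions of the factors of a semidirect product $P\rtimes F$ of abstract groups. For every module $Y$, the shuffle map
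$$\nabla\colon C^\bullet(P\rtimes F,Y)\longrightarrow\mathrm{Tot}\,C^p(F,C^q(P,Y))\tag{2.1}$$
is then a quasi-isomorphism. It is surjective, since the Alexander–Whitney map splits it on normalized cochains. Up to signs and conjugation of the $P$-arguments by $g^{-1}$ or $(gh)^{-1}$, its components are
$$\nabla\beta=(\beta|_P,\ \beta_g,\ \beta|_F),\qquad\nabla\kappa=(\kappa|_P,\ \kappa_g,\ \kappa_{g,h},\ \kappa|_F)\qquad(g,h\in F)$$
in degrees two and three.

Call a class in $H^3_c(\mathfrak g,\mathfrak z)$ *effaceable* if its pullback vanishes in $H^3_c(\mathfrak p,\mathfrak m_0)$ for some complete smooth $P$-module $\mathfrak m_0$ that contains $\mathfrak z$ as a submodule and admits a continuous linear projection onto it.

**Proposition II.2.** *If $\kappa$ is strongly smooth and $D[\kappa]$ is effaceable, then $\kappa$ is realizable.*

**Proof.** Pull $\kappa$ back to $G^\sharp=P\rtimes F$. Let
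$$\mathfrak m=\{f\colon G^\sharp\to\mathfrak m_0: f(\gamma g)=\gamma.f(g)\text{ for }\gamma\in P\}\cong\mathfrak m_0^F,$$
with the product topology and the action by right translation. This is a complete smooth module. It contains $\mathfrak z$, through $z\mapsto(g\mapsto g.z)$, with a closed linear complement $\mathfrak k$ that splits it topologically. Hence
$$Y=(Z\times\mathfrak m)/\{(\exp z,-z):z\in\mathfrak z\}\cong Z\times\mathfrak k$$
is a smooth $G^\sharp$-module containing $Z$, with identity component $\mathfrak m/\Gamma$.

By strong smoothness, $\nabla\kappa$ is a cocycle of $T=\mathrm{Tot}\,C^p(F,C^q_s(P,Y))$. The spectral sequence of $T$ has $E_2^{p,q}=H^p(F,H^q_s(P,Y))$, which vanishes for $p\ge2$ because $F$ is free. By Lemma II.1, for $q=2,3$ the $F$-module
$$H^q_s(P,Y)\cong H^q_c(\mathfrak p,\mathfrak m)\cong H^q_c(\mathfrak p,\mathfrak m_0)^{\,\times F}$$
is coinduced from the trivial group; the right side denotes a product of copies indexed by $F$. So $E_2^{1,2}=0$, and $H^3(T)$ embeds in $E_2^{0,3}\cong H^3_c(\mathfrak p,\mathfrak m_0)$. The image of $\nabla\kappa$ there is zero by assumption. Thus $\nabla\kappa=d\theta$ with $\theta\in T^2$.

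Since (2.1) is surjective with acyclic kernel, there is an abstract cochain $\beta$ with $\nabla\beta=\theta$ and $d\beta=\kappa$. Then $\beta\in C^2_s(G^\sharp,Y)$, and $\beta_g$ is smooth near $\mathbf 1$ for $g\in F$ and for $g$ near $\mathbf 1$. By (1.3), the set of $g$ with this property is closed under products. Hence $\beta\in C^2_{ss}(G^\sharp,Y)$.

The image $\bar\beta$ of $\beta$ in $Y/Z\cong\mathfrak k$ is a cocycle. It defines an extension $q\colon\hat G=(Y/Z)\times_{\bar\beta}G^\sharp\to G^\sharp$, whose first coordinate has coboundary $-q^*\bar\beta$. Lift this coordinate to $\vartheta\in C^1_s(\hat G,Y)$. Then $q^*\beta+d\vartheta$ lies in $C^2_{ss}(\hat G,Z)$ and has coboundary $q^*\kappa$. So $\kappa$ dies on $\hat G$. ∎

**Theorem II.3.** *A cocycle $\kappa\in Z^3_s(G,Z)$ is realizable if and only if it is strongly smooth and $q^*D[\kappa]=0$ for some Lie group extension $q\colon\hat G\to G$.*

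**Proof.** Necessity follows from Proposition I.5. For sufficiency, apply Proposition II.2 to $q^*\kappa$ with $\mathfrak m_0=\mathfrak z$. ∎

## III. The realization theorem

In this section we construct the modules required by Proposition II.2.

**Lemma III.1.** *Let $G$ act on a locally convex space $W$ by continuous linear maps, and let a continuous bilinear map $\mathfrak g\times W\to W$ be given. Assume the following.*

1. *The action is continuous at $(\mathbf 1,0)$.*
2. *The topology is defined by seminorms $\sup_{\ell\in\mathcal E}|\ell|$, where each $\ell$ is a linear functional satisfying*
$$\ell(g(1).w-g(0).w)=\int_0^1\ell\big(g(s).(\xi(s).w)\big)\,ds$$
*for all $w$ and all smooth curves $g$, with $\xi=g^{-1}g'$.*

*Then the action is smooth. Consequently, the class of smooth locally convex modules is closed under quotients by closed submodules, completions and projective tensor products. It contains $\mathrm{Lin}(B,W)$, with the topology of bounded convergence, whenever it contains $W$ and the Banach module $B$.*

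**Proof.** For each defining seminorm $\nu$ and all $w,w'$, assumption (2) gives
$$\nu(g(1).w-g(0).w-w')\le\sup_s\nu\big(g(s).(\xi(s).w)-w'\big).$$
Apply this to line segments in a chart. With $w'=0$ and (1), it gives continuity of the orbit maps, hence of the action $\pi$. Applied to short segments, it then shows that $\pi$ is $C^1$, with $d\pi(g,w)(g\xi,w')=\pi(g,\xi.w+w')$. Smoothness follows by induction.

Assumption (1) and continuity of the derived action pass to each of the listed constructions. For quotients, (2) holds for all continuous functionals. The same is true for tensor products, by the product rule, and for completions, by uniform convergence along curves. For $\mathrm{Lin}(B,W)$ use the functionals $T\mapsto\ell(Tb)$. ∎

Fix $\eta\in Z^3_c(\mathfrak g,\mathfrak z)$, and let $\eta^{\rm eq}$ be the closed form on $G$ with $\eta^{\rm eq}(gx,gy,gz)=g.\eta(x,y,z)$. For a form $\beta$ on $P$ write $\beta(X,Y)(\gamma)=\beta_\gamma(\gamma X,\gamma Y)$.

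**Lemma III.2.** *Suppose that $\mathrm{ev}^*\eta^{\rm eq}=d\beta$ and*
$$\beta(X,Y)(\gamma)=\Lambda(\gamma.b(X,Y)),\tag{3.1}$$
*where $W$ is a smooth $P$-module, $\Lambda\colon W\to\mathfrak z$ is continuous linear, and $b\colon\mathfrak p^2\to W$ is continuous bilinear. Then $[\eta]$ is effaceable.*

**Proof.** Send $(w,z)\in W\oplus\mathfrak z$ to the function $\gamma\mapsto\Lambda(\gamma.w)+\gamma(1).z$. This is a module map into $C^\infty(P,\mathfrak z)$ with the right translation action, and its kernel $W_0$ is closed. Let $\mathfrak m_0$ be the completion of $(W\oplus\mathfrak z)/W_0$. Evaluation at $\mathbf 1$ is a continuous projection onto $\mathfrak z$. On $C^\infty(P,\mathfrak z)$-valued cochains, the Lie algebra differential is the exterior differential. So, modulo $W_0$, the map $b$ is alternating and $db=\mathrm{ev}^*\eta$. ∎

**Proposition III.3.** *Every class in $H^3_c(\mathfrak g,\mathfrak z)$ is effaceable in each of the following cases.*

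- **(a)** *$G$ is a Banach–Lie group.*
- **(b)** *As a module of the identity component $G_0$, the space $\mathfrak z$ is a closed submodule of a product of smooth Banach modules. This includes Banach modules and trivial modules.*
- **(c)** *$G$ is an open subgroup of $\mathrm{Diff}(M)$ for a closed manifold $M$, and $\mathfrak z$ is a topologically complemented submodule of the space of smooth sections of a tensor bundle.*

**Proof.** For a smooth homotopy $h\colon I\times P\to G$ put $J(h)=\int_0^1i_{\partial_t}h^*\eta^{\rm eq}\,dt$. Then $dJ(h)=h_1^*\eta^{\rm eq}-h_0^*\eta^{\rm eq}$.

Write $\delta\gamma=\gamma'\gamma^{-1}$. The space $W_1=\mathbb R\oplus C^\infty(I,\mathfrak g)$ is a smooth $P$-module under
$$\gamma.(r,\xi)=(r,\mathrm{Ad}(\gamma)\xi+r\,\delta\gamma),$$
and $\gamma.(1,0)=(1,\delta\gamma)$. Other spaces of curves carry the pointwise action unless stated otherwise.

(a) Take $h_t=\gamma(t)$ and $\beta=J(h)$. With $T(t)=\eta(\,\cdot\,,X(t),Y(t))$ we have
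$$\beta(X,Y)(\gamma)=\int_0^1(\gamma.T)(t)\big(\delta\gamma(t)\big)\,dt.$$
This has the form (3.1) with $W=C^\infty(I,\mathrm{Lin}(\mathfrak g,\mathfrak z))\otimes W_1$ and $b(X,Y)=T\otimes(1,0)$.

(b) Take $h_t=\gamma(1)\gamma(t)^{-1}$ and $\beta=-J(h)$. Put $\tilde X(t)=X(1)-X(t)$. The left logarithmic derivatives of $h$ in the directions $\partial_t$ and $\gamma X$ are $-\delta\gamma(t)$ and $\mathrm{Ad}(\gamma(t))\tilde X(t)$. Therefore
$$\beta(X,Y)(\gamma)=\int_0^1\gamma(1)\gamma(t)^{-1}.\,\eta\big(\delta\gamma(t),\ \mathrm{Ad}(\gamma(t))\tilde X(t),\ \mathrm{Ad}(\gamma(t))\tilde Y(t)\big)\,dt.\tag{3.2}$$

Let $\mathcal A$ be the space of operators on $\mathfrak z$ that are bounded for each of the seminorms coming from the Banach factors. Give it the corresponding operator seminorms. Then $\mathcal A\times\mathfrak z\to\mathfrak z$ is continuous. By Lemma III.1, with the functionals $T\mapsto\ell(Tz)$, left and right multiplication make $\mathcal A$ a smooth $G_0\times G_0$-module.

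Let $P$ act on $C^\infty(I,\mathcal A)$ by $(\gamma.T)(t)=\gamma(1)T(t)\gamma(t)^{-1}$. Now (3.2) has the form (3.1) with
$$W=C^\infty(I,\mathcal A)\otimes W_1\otimes C^\infty(I,\mathfrak g)^{\otimes2},\qquad b(X,Y)=\mathrm{id}\otimes(1,0)\otimes\tilde X\otimes\tilde Y.$$

(c) We may assume that $\mathfrak z$ is the full space of sections. Let $V_j$ be the Banach space of $C^j$-sections. Let $\mathcal D^k$ be the Banach manifold of $C^k$-maps $x\colon I\times M\to M$ for which each $x_t$ is a local diffeomorphism. The group $P$ acts smoothly on $\mathcal D^k$ by left composition. Put $\iota(\gamma)_t=\gamma(t)^{-1}$.

*The module.* Let $P$ act on $C^\infty(\mathcal D^k,V_j)$ by $(\gamma.f)(x)=f(\gamma^{-1}x)$. Use the seminorms $\sup_{\mathcal K}\|T^rf\|$, where $\mathcal K\subseteq T^r\mathcal D^k\subseteq C^k(I\times M,T^rM)$ is bounded in $C^{k+1}$ and $(dx_t)^{-1}$ is bounded on $\mathcal K$. These sets are relatively compact, so the seminorms are finite.

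If $\gamma$ ranges over a small $C^{k+r+1}$-neighborhood of a given path, the sets $T^r\gamma^{-1}\circ\mathcal K$ lie in a single set of the same kind. If $X$ ranges over the $C^{k+r+1}$-unit ball of $\mathfrak p$, the sets $T^rX\circ\mathcal K$ lie in such a set in $T^{r+1}\mathcal D^k$. So Lemma III.1 applies, with point evaluations of the maps $T^rf$ as functionals.

Given integers $k(j)$, let $W\subseteq\prod_jC^\infty(\mathcal D^{k(j)},V_j)$ consist of the sequences whose terms agree on $\iota(P)$. This is a smooth module. Evaluation at $\iota(\mathbf 1)$ defines $\Lambda\colon W\to\mathfrak z$ with $\Lambda(\gamma.f)=f(\iota(\gamma))$. It now suffices to find a primitive $\beta$ such that $(\gamma,X,Y)\mapsto\beta(X,Y)(\gamma)$ extends, for each $j$, to a smooth map $\mathcal D^{k(j)}\times\mathfrak p^2\to V_j$ that is bilinear in $X,Y$.

*The primitive.* Choose finitely many vector fields $\xi_i$ and $1$-forms $\theta_i$ on $M$ with $\sum_i\xi_i\otimes\theta_i=\mathrm{id}_{TM}$. For $c\in C^1(I,M)$, let $\tau_t^{-1}$ be the flow of the time-dependent field $\sum_i\theta_i(c'(t))\xi_i$, normalized by $\tau_1=\mathrm{id}$. Then $\tau_t(c(t))=c(1)$. By smooth dependence of flows on parameters, $\tau\in C^1(I,G)$ depends smoothly on $c$.

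Fix $m\in M$. Put $x=\iota(\gamma)$ and $c(t)=x_t(m)$, and consider
$$h'_t=\gamma(1)\tau_t,\qquad h''_t=\gamma(1)\tau_t\gamma(t)^{-1}.$$
We have $h'_1=\mathrm{ev}$, $h'_0=h''_0$ and $h''_1=\mathbf 1$. Define the value of $\beta$ at $m$ to be that of $J(h')-J(h'')$. Then $d\beta=\mathrm{ev}^*\eta^{\rm eq}$ holds at each $m$.

The variation $\gamma X$ changes $c(t)$ by $-X(t)(c(t))$. So the left logarithmic derivatives of $h'$,
$$\Theta=\tau_t^{-1}\partial_t\tau_t,\qquad\Xi(X)=\mathrm{Ad}(\tau_t)^{-1}X(1)+\tau_t^{-1}\partial_X\tau_t,$$
are smooth functions of $(c,X)$ with values in $C(I,\mathfrak g)$. The integrand of $J(h')$ at $m$ is
$$\big(x_1^*\big[\tau_t.\eta(\Theta,\Xi(X),\Xi(Y))\big]\big)(m).\tag{3.3}$$
Since $h''_t$ fixes $m$, the integrand of $J(h'')$ at $m$ is obtained by letting $(d_mx_1)^{-1}\circ d_{c(t)}\tau_t\circ d_mx_t$ act on the tensor
$$\eta\big(x_t^*\Theta+(dx_t)^{-1}\partial_tx_t,\ x_t^*(\Xi(X)-X(t)),\ x_t^*(\Xi(Y)-Y(t))\big)(m).\tag{3.4}$$

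Choose $l\ge j$ such that $\eta$ extends continuously to a trilinear map from $C^l$-vector fields to $V_j$, and take $k(j)=l+2$. Then $x\mapsto(m\mapsto c)$ is smooth from $\mathcal D^{k(j)}$ to $C^j(M,C^1(I,M))$. Pullback by $x_t$ is jointly smooth as a map from $\mathcal D^{k(j)}$ and smooth tensor fields to $C^l$-tensor fields, with $t$ as a continuous parameter.

Hence, before the final evaluation at $m$, the sections in (3.3) and (3.4) depend smoothly on $(x,X,Y)$ as elements of $C^j(M,C(I,V_j))$. Here the first variable is the point determining $c$. Restriction to the diagonal, $C^j(M,V_j)\to V_j$, is continuous and linear. The matrix acting on (3.4) likewise depends smoothly on $x$ as a $C^j$-function of $m$. Integration over $t$ gives the required extension. ∎

**Theorem III.4.** *Assume one of the conditions (a), (b), (c) above, or the following.*

- **(d)** *$G$ is an open subgroup of $\mathrm{Diff}(M)$ for a closed manifold $M$, and $Z=(\Omega^p(M)/d\Omega^{p-1}(M))/\Gamma$ for a discrete invariant subgroup $\Gamma\subseteq H^p_{\rm dR}(M)$.*

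*Then $\kappa\in Z^3_s(G,Z)$ is realizable, by an outer action and by a smooth crossed module, if and only if it is strongly smooth.*

**Proof.** In cases (a)–(c), combine Propositions I.5, II.2 and III.3.

In case (d), Hodge theory shows that $B=d\Omega^p(M)$ is complemented in $\Omega^{p+1}(M)$. It also shows that the exterior derivative $Z\to B$ has a section which is a morphism of Lie groups. Its kernel $Z'=H^p_{\rm dR}(M)/\Gamma$ is finite-dimensional.

Let $\kappa$ be strongly smooth. By (c), its image in $B$ dies on an extension $q\colon\hat G\to G$. Lift a primitive to $\beta\in C^2_{ss}(\hat G,Z)$ by the section. Then $q^*\kappa-d\beta$ is strongly smooth with values in $Z'$. By (b), it dies on a further extension. ∎

## IV. Connected groups

In this section $G$ is connected. We describe which classes in $H^3_s(G,Z)$ have strongly smooth representatives.

Let $\mathcal C$ be the group of germs at $\mathbf 1$ of arbitrary normalized maps $G\to Z$, modulo smooth germs. The group $G$ acts on it by $(g.f)(x)=g.f(g^{-1}xg)$. For $\kappa\in Z^3_s(G,Z)$ put
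$$\bar\kappa(g,h)=\big[x\mapsto\kappa_{g,h}\big((gh)^{-1}xgh\big)\big]\in\mathcal C.$$
Pull $\kappa$ back along the multiplication homomorphism $G\rtimes G\to G$ and apply (2.1). The cocycle relation in bidegree $(3,1)$ shows that $\bar\kappa$ is a $2$-cocycle, because coboundaries of $0$-cochains are smooth. It vanishes near $(\mathbf 1,\mathbf 1)$.

Consider the abstract extension of the universal covering group $\tilde G$ by $\mathcal C$ defined by $\bar\kappa$. It has the local homomorphic section $g\mapsto(0,g)$, which extends to $\tilde G$ by the monodromy principle. So $\bar\kappa=db$ on $\tilde G$ for a unique $b\colon\tilde G\to\mathcal C$ vanishing near $\mathbf 1$. We call the homomorphism
$$\mathrm{mon}(\kappa)=b|_{\pi_1(G)}\colon\pi_1(G)\to\mathcal C$$
the *monodromy* of $\kappa$.

**Theorem IV.1.** *The monodromy depends only on the class of $\kappa$ in $H^3_s(G,Z)$. It vanishes if and only if this class has a strongly smooth representative.*

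*Under the hypotheses of Theorem III.4, the obstruction classes in $H^3_s(G,Z)$ of smooth outer actions on groups with split center $Z$ are therefore exactly the classes with trivial monodromy. If $G$ is simply connected, every class occurs.*

**Proof.** If $\bar\kappa=0$, the cocycle relation in bidegree $(2,2)$ shows that the set of $g$ with $\kappa_g$ smooth near $(\mathbf 1,\mathbf 1)$ is closed under products. It contains an identity neighborhood, so it is all of $G$. Thus $\kappa$ is strongly smooth if and only if $\bar\kappa=0$.

For $\beta\in C^2_s(G,Z)$ put $\bar\beta(g)=[x\mapsto\beta_g(g^{-1}xg)]$. This vanishes near $\mathbf 1$, and (1.3) gives $\overline{d\beta}=d\bar\beta$. Hence coboundaries have trivial monodromy, as do strongly smooth cocycles.

Conversely, if $\mathrm{mon}(\kappa)=0$, then $b$ descends to $G$. Let $U$ be an open identity neighborhood on which $b=0$, and choose representatives $b_g$ of the germs $b(g)$. Put $\beta(g,x)=b_g({}^gx)$ for $g\notin U$ and $x\in U$, and $\beta=0$ otherwise. Then $\bar\beta=b$, so $\kappa-d\beta$ is strongly smooth.

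The remaining assertions follow from Lemma I.3 and Theorem III.4. ∎

**Example IV.2.** Let $G=\mathbb R/\mathbb Z$ act trivially on $Z=\mathbb R$. Let $\ell\colon G\to[-\frac12,\frac12)$ be the standard section, let $e=d\ell$, and let $\varphi\colon G\to\mathbb R$ be a discontinuous homomorphism. The cocycle
$$\kappa(g,h,k)=e(g,h)\varphi(k)$$
vanishes near the identity. As $e$ is symmetric, $\kappa_{g,h}=e(g,h)\varphi$. Hence $b(t)=(\ell(t+\mathbb Z)-t)[\varphi]$, and $\mathrm{mon}(\kappa)(1)=-[\varphi]\ne0$. So $[\kappa]\in H^3_s(G,\mathbb R)$ is not the class of any smooth crossed module.

One can also see directly that this class is non-zero. If $\kappa=d\beta$, then $e(g,h)\varphi=\beta_g+\beta_h-\beta_{g+h}$. Take $g=1/n$ and sum over the multiples $h$ of $g$. This gives $\varphi=n\beta_{1/n}$, which is continuous near $0$ for large $n$, a contradiction.

Globally smooth cochains on a compact group with real coefficients have no cohomology in positive degree. The example therefore shows that the comparison theorem of [FW12], which is used in [WW15], does not hold as stated. We have not relied on either paper.

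## V. A strongly smooth class that is not realizable

In this section we show that Theorem III.4 fails for general Fréchet data.

Let $X$ be the Fréchet space of families $x=(x_{n,L,l,m})$, where $n,L,m\ge1$, $0\le l\le n$ and $x_{n,L,l,m}\in\mathbb R^{4^L}$, for which all the norms
$$p_J(x)=\sum_{n\le J}\|x_{n,L,l,m}\|_1+\sum_{n>J}\|x_{n,L,l,m}\|_2\qquad(J\ge0)$$
are finite. The sums extend over all four indices.

Let $V$ be the Fréchet space of smooth real functions on the normed space $(X,p_0)$ for which all the seminorms
$$\|f\|_k=\max_{r\le k}\ \sup_{p_0(x)\le k}\|d^rf(x)\|$$
are finite. By Lemma III.1, $X$ acts smoothly on $V$ by translation.

Elements of $Z^2_c(X,V)$ can be viewed as closed $2$-forms on $X$. Let $A$ be the Fréchet space of those $a\in Z^2_c(X,V)$ for which all the seminorms
$$\|a\|_k=\sup\{\|a(y,z)\|_k:\ p_{4k}(y),\,p_{4k}(z)\le1\}$$
are finite.

Put $G=X\times A$, with $A$ acting trivially on $V$. Its topology is given by the seminorms $|(x,a)|_K=p_K(x)+\max_{k\le K}\|a\|_k$. The formula
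$$\eta((x,a),(x',a'),(x'',a''))=a(x',x'')+a'(x'',x)+a''(x,x')$$
defines an element of $Z^3_c(\mathfrak g,V)$.

For fixed $n$ and $L$ we omit these indices. We write $e_{l,m,j}$ and $x_{l,m,j}$, $1\le j\le4^L$, for the unit vectors and coordinates, and put $\phi_{l,m,j}(x)=\sin(Lx_{l,m,j})$.

**Lemma V.1.** *Let $a=d\big(\prod_{l\ne i}\phi_l\big)\wedge d\psi$, where $\psi=\sum_ju_j\phi_{i,m,j}$ with $\|u\|_2=1$, and each $\phi_l$ is a finite sum $\sum_{m'}\pm\phi_{l,m',j_l}$. Assume that at most $n/2$ of these sums have more than one term. Then $a\in A$ and*
$$\|a\|_k\le C_{n,k}L^{n/2+k+2}.$$
*If $|u_j|=2^{-L}$ for all $j$, then $\|a\|_k\le C_{n,k}L^{3n/4+2}$ for all $k$.*

**Proof.** We have $\|d^r\phi_l\|\le L^r$ for $r\ge1$ and $|\phi_l(x)|\le Lp_0(x)$. For a single term, also $|\phi_l|\le1$. Further,
$$\|d^r(\partial_z\psi)\|\le L^{r+1}\sum_j|u_jz_{i,m,j}|\le L^{r+1}p_0(z).$$
The product rule gives the first estimate, which implies the second for $4k<n$.

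If $4k\ge n$ and $|u_j|=2^{-L}$, the sum over $j$ is at most $2^{-L}p_{4k}(z)$. The first estimate then improves by the factor $2^{-L}$ and becomes bounded in $L$. ∎

**Lemma V.2.** *For $\mu\in\{1,\dots,M\}^p$, let $f_\mu$ be smooth functions of the variables $t_{b,m}\in[-r/M,r/M]$, $b\le p$, $m\le M$. Assume that their partial derivatives of order $p+2$ are bounded by $C$. Let $\varepsilon_{b,m}$ be independent uniform random signs. Put $\varepsilon_\mu=\prod_b\varepsilon_{b,\mu_b}$ and $\partial_\mu=\prod_b\partial/\partial t_{b,\mu_b}$. Then*
$$\Big|M^{-p}\sum_\mu\partial_\mu f_\mu(0)-r^{-p}\,\mathbb E\sum_\mu\varepsilon_\mu f_\mu(r\varepsilon/M)\Big|\le\frac{Cpr^2}{M}.$$

**Proof.** By the fundamental theorem of calculus,
$$\mathbb E\,\varepsilon_\mu f_\mu(r\varepsilon/M)=(r/M)^p\,\mathbb E\,\partial_\mu f_\mu(\tilde t).$$
Here the coordinates $\tilde t_{b,\mu_b}$ are uniform on $[-r/M,r/M]$, the others are $\pm r/M$, and all are independent with mean zero. Replace the $pM$ coordinates by $0$ one at a time. By Taylor's formula, each step changes $\mathbb E\,\partial_\mu f_\mu$ by at most $C(r/M)^2$. ∎

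**Theorem V.3.** *The class $[\eta]$ does not vanish on any Lie group extension of $G$. Consequently, there is a strongly smooth cocycle whose class in $H^3_s(G,V)$ is not the characteristic class of any smooth crossed module. Nor is it the obstruction class of a smooth outer action on a group with split center $V$.*

**Proof.** By Lemma II.1(b) and Theorem IV.1, there is a strongly smooth $\kappa$ with $D[\kappa]=[\eta]$. The consequence thus follows from the first assertion, Lemma I.3 and Theorem II.3.

Suppose that $q^*\eta=d\beta$ for an extension $q\colon\hat G\to G$ and some $\beta\in C^2_c(\hat{\mathfrak g},V)$. Let $s$ be a smooth local section with $s(0)=\mathbf 1$. Put $\hat y=ds(0)y$, and let $\mathfrak r$ be the kernel of $\hat{\mathfrak g}\to\mathfrak g$.

*Step 1: the setting.* Since $d\beta$ vanishes if one argument lies in $\mathfrak r$, the space $\mathfrak h=V\oplus\mathfrak r$ is a continuous $\hat{\mathfrak g}$-module under
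$$\xi.(v,\zeta)=(\xi.v+\beta(\xi,\zeta),[\xi,\zeta]).$$
Put $\partial(v,\zeta)=\zeta$ and $\lambda(v,\zeta)=v(0)$, and let $\Omega(y,z)=(\beta(\hat y,\hat z),[\hat y,\hat z])\in\mathfrak h$ for $y,z\in\mathfrak g$. Then
$$(\partial h).h'=-(\partial h').h,\qquad\sum_{\rm cyc}\hat x.\Omega(y,z)=(\eta(x,y,z),0).\tag{5.1}$$

By continuity, there are an identity neighborhood $\hat U\subseteq\hat G$, an integer $K\ge1$ and a continuous seminorm $\nu$ on $\mathfrak h$ with
$$|\lambda((\mathrm{Ad}(g)\hat y).h)|\le|y|_K\,\nu(h)\qquad(g\in\hat U,\ y\in\mathfrak g,\ h\in\mathfrak h).\tag{5.2}$$
Fix $n>4K$. Below, constants may depend on $n$, but not on $L$.

*Step 2: an algebraic decomposition.* For $x_0,\dots,x_n\in X$ and $a\in A$ let
$$\Lambda(x_0,\dots,x_n,a)=\lambda(\hat x_n\cdots\hat x_1.\Omega(x_0,a)).$$
By an *$i$-term* we mean an expression
$$T=\pm\lambda\big((\mathrm{ad}\,\hat x_{l_1}\cdots\mathrm{ad}\,\hat x_{l_p}\,\hat y).h\big)$$
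with the following properties. The indices $l_b$ are distinct and different from $i$, and $p\le n/2$. The element $y$ is one of $x_i$ and $a$. Finally, $h$ is a continuous multilinear $\mathfrak h$-valued function of the other one and of the remaining $x_l$.

We claim that $\Lambda$ is a finite sum of $i$-terms for each $i\geq 1$, and that
$$\Lambda=\big(\partial_{x_n}\cdots\partial_{x_2}\,a(x_1,x_0)\big)(0)+(\text{a finite sum of $0$-terms}).\tag{5.3}$$
For $i\ge1$, distribute $\hat x_n,\dots,\hat x_{i+1}$ over $\hat x_i.(\hat x_{i-1}\cdots\hat x_1.\Omega(x_0,a))$ by the Leibniz rule. If more than $n/2$ of them fall on $\hat x_i$, the resulting bracket is $\partial h'$, where $h'$ is obtained from some $\Omega(x_l,x_i)$ by applying the others. The first identity in (5.1) then interchanges the two factors and yields an $i$-term with $y=a$.

For $i=0$, first write
$$\hat x_1.\Omega(x_0,a)=(a(x_1,x_0),0)+\hat x_0.\Omega(x_1,a)-\hat a.\Omega(x_1,x_0),$$
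and treat the last two summands in the same way. This proves the claim.

*Step 3: averaging.* For $\mathbf m\in\{1,\dots,M\}^{n+1}$ and $\mathbf j\in\{1,\dots,4^L\}^{n+1}$ put
$$x_l=e_{l,m_l,j_l},\qquad\phi_l=\phi_{l,m_l,j_l},\qquad a^i=d\Big(\prod_{l\ne i}\phi_l\Big)\wedge d\phi_i.$$
Let $\langle T\rangle_i$ be the mean of $T(x_0,\dots,x_n,a^i)$ over $\mathbf m$ and $\mathbf j$. Since $\sum_ia^i=dd\prod_l\phi_l=0$, we have $\sum_i\langle\Lambda\rangle_i=0$. For $a=a^0$, the first summand in (5.3) equals $L^{n+1}$. So it suffices to prove
$$\limsup_{M\to\infty}|\langle T\rangle_i|\le CL^{3n/4+2}\quad\text{for every $i$-term }T.\tag{5.4}$$
Indeed, this gives $L^{n+1}\le C'L^{3n/4+2}$ for all $L$, which is impossible because $n>4$.

*Step 4: proof of (5.4).* Suppose first that $y=x_i$. The term $T$ is bilinear in $(x_i,\phi_i)$, so the mean over $j_i$ is unchanged by an orthogonal change of basis in $\mathbb R^{4^L}$. Use the rows $u$ of a normalized Hadamard matrix, whose entries are $\pm2^{-L}$. Then $x_i$ becomes $\sum_ju_je_{i,m_i,j}$, with $|x_i|_K=1$ because $n>K$, and $\phi_i$ becomes $\sum_ju_j\phi_{i,m_i,j}$. If $y=a$, we keep the original basis.

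In either case, fix all indices except $\mu=(m_{l_1},\dots,m_{l_p})$, and write $a_\mu$ for the resulting element of $A$. Put $t_b=\sum_{m\le M}t_{b,m}e_{l_b,m,j_{l_b}}$ and
$$f_\mu(t)=\lambda\big((\mathrm{Ad}(s(t_1)\cdots s(t_p))\hat y).h\big),$$
with $a=a_\mu$ inserted in $y$ or in $h$. Then $T=\pm\partial_\mu f_\mu(0)$.

For every $J$ we have $p_J(t_b)\le\sum_m|t_{b,m}|$. So there is an $r>0$, independent of $L$ and $M$, such that the following hold whenever all $|t_{b,m}|\le r/M$. First, $s(t_1)\cdots s(t_p)\in\hat U$. Second, by continuity of the derivatives of $\mathrm{Ad}$ and by Lemma V.1, the partial derivatives of $f_\mu$ of order $p+2$ have a bound independent of $M$ and $\mu$. This bound may depend on $L$.

By Lemma V.2, the mean of $T$ over $\mu$ is, up to an error tending to $0$ as $M\to\infty$, at most
$$r^{-p}\max_\varepsilon\Big|\sum_\mu\varepsilon_\mu f_\mu(r\varepsilon/M)\Big|.$$
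By linearity in $a$, the inner sum is the same expression as $f_\mu$, with $a_\mu$ replaced by $a=\sum_\mu\varepsilon_\mu a_\mu$. This form satisfies the assumptions of Lemma V.1. By (5.2), the sum is bounded by $|y|_K\,\nu(h)$.

If $y=a$, then $|y|_K\le CL^{n/2+K+2}\le CL^{3n/4+2}$. Moreover $\nu(h)\le C$, since all arguments of $h$ are unit vectors, on which every $p_J$ equals $1$.

If $y=x_i$, then $|y|_K=1$. In this case $\nu(h)\le C\max_{k\le K'}\|a\|_k$ for some $K'$ independent of $L$. This is at most $CL^{3n/4+2}$ by the second part of Lemma V.1.

This proves (5.4), and with it the theorem. ∎
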